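\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nor}{\triangleleft}
\newcommand{\sz}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Normal subgroup growth and finite index]{Maximal normal subgroup growth\\ is a commensurability invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a subgroup of finite index in an arbitrary group $\Gamma$. We prove that $\Gamma$ has normal subgroup growth of type $n^{\log n}$ if and only if $\Delta$ does. This solves a problem of Barnea and Schlage-Puchta. It follows from an inequality comparing the normal subgroup growth of $\Gamma$ and $\Delta$ at every growth rate. For example, if $\Gamma$ has polynomial normal subgroup growth, then $\Delta$ has at most $n^{O((\log\log n)^2)}$ normal subgroups of index at most $n$. The same inequality compares normal and characteristic subgroup growth when the outer automorphism group is finite.
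\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\log$ is the logarithm to base $2$. Let $s_n^\nor(\Gamma)$ be the number of normal subgroups of index at most $n$ in a group $\Gamma$. A function $s_n$ has \emph{type $n^{\log n}$} if $\log s_n$ is $O(\log^2 n)$ but not $o(\log^2 n)$. This is the fastest possible normal subgroup growth of a finitely generated group (Lubotzky \cite{Lub}), and free groups of finite rank at least $2$ attain it (Mann \cite{Mann}).

Let $\Delta$ have finite index in $\Gamma$. Normal subgroups of $\Delta$ need not be normal in $\Gamma$, and many of them can have the same core. So it is not clear whether $\Delta$ can have far more normal subgroups than $\Gamma$. The central problem of Barnea and Schlage-Puchta \cite[Problem 2]{BS} is the following.

\begin{quote}
If $\Delta$ has normal subgroup growth of type $n^{\log n}$, does $\Gamma$?
\end{quote}

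Lubotzky and Segal \cite[Problem 4(a)]{LS} had earlier asked whether polynomial normal subgroup growth passes from $\Gamma$ to $\Delta$.

\subsection*{Previous results}
The group $\Gamma$ was known to have growth type $n^{\log n}$ under several structural hypotheses. In this list $\Gamma$ is finitely generated.

\begin{itemize}
\item M\"uller and Schlage-Puchta, and Gerdau, treated the case where $\Delta$ is normal and has non-abelian free pro-$p$ completion. See the account in \cite[\S1]{BS}.
\item Barnea and Schlage-Puchta treated the case where $\Delta$ is normal and has infinitely many $\Gamma$-normal subgroups $\Delta_i$ of $p$-power index with the following property: $\Delta_i$ maps onto a central extension of elementary abelian $p$-groups of order greater than $p^{c|\Gamma:\Delta_i|^2}$, where $c>0$ is fixed \cite[Theorem 2]{BS}. They also treated profinite groups with an open generalized Golod--Shafarevich subgroup \cite[Theorem 3]{BS}.
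\item Hanany and Lubotzky \cite[Theorem 1.2]{HL} treated the case where $\Delta$ maps onto a non-abelian free group. They showed that even the characteristic subgroup growth of $\Gamma$ then has type $n^{\log n}$.
\end{itemize}

Hanany and Lubotzky point out that there is no a priori reason for the normal growth type to be a commensurability invariant. In their final section they ask whether a finitely generated group with finite outer automorphism group has the same normal and characteristic growth types.

\subsection*{New results}
We solve the problem of Barnea and Schlage-Puchta with no structural hypothesis. Finite generation is not needed either.

\begin{Main}\label{A}
Let $\Gamma$ be any group and $\Delta$ a subgroup of finite index. Then $\Gamma$ has normal subgroup growth of type $n^{\log n}$ if and only if $\Delta$ does.
\end{Main}

This follows from a comparison valid at all growth rates. For $x,y>0$ put
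\[
F(x,y)=y\log^2(2+x/y).
\]
For $\Inn\Delta\le\Omega\le\Aut\Delta$, let $s_n^\Omega(\Delta)$ be the number of $\Omega$-invariant subgroups of index at most $n$ in $\Delta$.

\begin{Main}\label{B}
Let $n\ge2$.
\begin{enumerate}
\item Let $\Delta$ be any group, let $k$ be a positive integer, and let $\Inn\Delta\le\Omega\le\Aut\Delta$ with $|\Omega:\Inn\Delta|\le k$. If $T=\log\big(n\,s^\Omega_{n^k}(\Delta)\big)$ is finite, then
\[
\log s_n^\nor(\Delta)\le 2001\,k^3F(\log^2n,\,T).
\]
\item Let $\Delta$ have finite index in $\Gamma$ and put $k=|\Gamma:\Delta|!$. Let $G_1,G_2$ be the groups $\Gamma,\Delta$ in either order. If $T=\log\big(n\,s^\nor_{n^{2k}}(G_2)\big)$ is finite, then
\[
\log s_n^\nor(G_1)\le 2003\,k^3F(\log^2n,\,T).
\]
\end{enumerate}
\end{Main}

The ratio $F(\log^2n,T)/T$ is always $O((\log\log n)^2)$, and it is bounded when $T$ has order $\log^2n$.

\begin{MainCor}\label{C}
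Let $\Delta$ have finite index in $\Gamma$.
\begin{enumerate}
\item The exponent
\[
\kappa(\Gamma)=\limsup_{n\to\infty}\frac{\log\log\big(n\,s_n^\nor(\Gamma)\big)}{\log\log n}
\]
satisfies $\kappa(\Gamma)=\kappa(\Delta)$.
\item If one of $\Gamma,\Delta$ has polynomially bounded normal subgroup growth, then the other satisfies $s_n^\nor\le n^{O((\log\log n)^2)}$.
\item Suppose $\Out\Gamma$ is finite. Then $\Gamma$ has characteristic subgroup growth of type $n^{\log n}$ if and only if it has normal subgroup growth of that type. Moreover, $\kappa(\Gamma)$ is unchanged if only characteristic subgroups are counted.
\end{enumerate}
\end{MainCor}

Part (3) answers the question of Hanany and Lubotzky for the maximal type. Part (2) falls short of settling the problem of Lubotzky and Segal, by the factor $(\log\log n)^2$ in the exponent. All these results hold, with the same proofs, for profinite groups, open subgroups and continuous automorphisms.

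The main work concerns a finite group $H\neq1$. Write $\sz X=\log|X|$ for a finite set $X$. An \emph{abelian normal section} of $H$ is an abelian quotient $Y=A/B$, where $B\le A$ are normal in $H$. It is a $\Z H$-module. Let $R_Y$ be the image of $\Z H$ in $\End_\Z(Y)$, and define
\[
\rho(H)=\max\Big\{\sz H,\ \max_{Y\ne0}\frac{\sz Y^2}{\sz{R_Y}}\Big\},
\]
where $Y$ runs over the non-zero abelian normal sections, if there are any. Clearly $\sz H\le\rho(H)\le\sz H^2$.

\begin{Main}\label{D}
Let $H\ne1$ be a finite group, $m=\sz H$ and $\rho=\rho(H)$.
\begin{enumerate}
\item If $\Inn H\le\Omega\le\Aut H$ with $|\Omega:\Inn H|\le k$, and $H$ has $2^\sigma$ subgroups invariant under $\Omega$, then $\rho\le16k^2(\sigma+m)$.
\item If $H$ has $2^\nu$ normal subgroups, then $\nu\le125\,F(m^2,\rho)$.
\end{enumerate}
\end{Main}

Part (1) is proved in Section~\ref{s:inv}, by a measuring argument in the style of Chermak and Delgado \cite{CD}. For part (2), we bound the number of homomorphisms between abelian normal sections (Section~\ref{s:hom}). This controls the number of pairs of normal subgroups with a given product and a given intersection. Section~\ref{s:lat} shows that such control bounds the size of a finite modular lattice. That step combines Ar\i kan's idea of polarization \cite{Ar} with Harder--Narasimhan filtrations. The proofs are self-contained and do not use the classification of finite simple groups. The constants are not optimized.

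\section{Invariant sections: proof of Theorem \ref{D}(1)}\label{s:inv}

Rings have an identity, and modules are right modules.

\begin{Lem}\label{l:many}
Let $V$ be a finite module with $\sz V=v$, and let $a>0$. If every cyclic submodule has order at most $2^a$, then $V$ has at least $2^{v^2/(4a)-v/2}$ submodules.
\end{Lem}

\begin{proof}
Put $j=\lfloor v/(2a)\rfloor$. Each of the $2^{jv}$ tuples in $V^j$ generates a submodule of order at most $2^{v/2}$. Such a submodule arises from at most $2^{jv/2}$ tuples. So there are at least $2^{jv/2}$ submodules.
\end{proof}

Let $Y=A/B\neq0$ be an abelian normal section of $H$, and put $y=\sz Y$ and $r=\sz{R_Y}$. We must show that $y^2/r\le16k^2(\sigma+m)$. If $y<2kr$, then $y^2/r\le2km$. So assume $y\ge2kr$.

The group $\Omega$ acts on $\Z H$, and inner automorphisms preserve every two-sided ideal. Hence the annihilator of $Y$ has at most $k$ images under $\Omega$. Their intersection $I$ is an $\Omega$-invariant ideal with $\sz{\Z H/I}\le kr$. Let $K$ be the kernel of $H\to(\Z H/I)^\times$. Then $K$ is $\Omega$-invariant and $\sz{H/K}\le kr$.

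Let $\mathcal N$ be the set of normal subgroups of $H$ contained in $K$. For $N\in\mathcal N$, define $\Phi(N)\le N$ by letting $N/\Phi(N)$ be the largest $\Z H$-module quotient of $N/[N,N]$ annihilated by $I$. Then:
\begin{itemize}
\item $\Phi(N^\omega)=\Phi(N)^\omega$ for $\omega\in\Omega$, since $I$ is $\Omega$-invariant.
\item $[N,K]\le\Phi(N)$, since $g-1\in I$ for all $g\in K$.
\item If $N_1\le N_2$, then $\Phi(N_1)\le\Phi(N_2)$, since $N_1/(N_1\cap\Phi(N_2))$ embeds in $N_2/\Phi(N_2)$.
\item $\Phi(N_1N_2)\le\Phi(N_1)\Phi(N_2)$. Indeed, modulo $\Phi(N_1)\Phi(N_2)$, both $N_1$ and $N_2$ are central in $K$ and annihilated by $I$. The same is then true of their product.
\end{itemize}
It follows that
\begin{align*}
|\Phi(N_1N_2)|\,|\Phi(N_1\cap N_2)|
&\le|\Phi(N_1)\Phi(N_2)|\,|\Phi(N_1)\cap\Phi(N_2)|\\
&=|\Phi(N_1)|\,|\Phi(N_2)|.
\end{align*}
Thus $f(N)=\sz{N/\Phi(N)}$ satisfies
\[
f(N_1N_2)+f(N_1\cap N_2)\ge f(N_1)+f(N_2).
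\]
In particular, the product of two maximizers of $f$ is a maximizer. So there is a unique largest maximizer $N_*\in\mathcal N$, and it is $\Omega$-invariant.

Consider the $\Z\Omega$-module $V=N_*/\Phi(N_*)$, and put $v=\sz V\le m$. The section $(A\cap K)/(B\cap K)$ is isomorphic to a submodule of $Y$ of index at most $|H:K|$. It is therefore annihilated by $I$, and
\[
v\ge f(A\cap K)\ge y-kr\ge y/2.
\]
A cyclic $\Z\Omega$-submodule of $V$ is a sum of at most $k$ cyclic $\Z H/I$-modules, so its order is at most $2^{k^2r}$. Distinct $\Z\Omega$-submodules of $V$ give distinct $\Omega$-invariant subgroups of $H$. By Lemma~\ref{l:many},
\[
\sigma\ge\frac{v^2}{4k^2r}-\frac v2\ge\frac{y^2}{16k^2r}-\frac m2 .
\]
This proves Theorem~\ref{D}(1). \qed

\section{Counting homomorphisms}\label{s:hom}

In this section $R$ is any ring, and $R_Y$ is its image in $\End_\Z(Y)$ for an $R$-module $Y$. The first lemma is a version for finite modules of a familiar fact about spaces of matrices of bounded rank; compare \cite{Fl,FR}.

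\begin{Lem}\label{l:rank}
Let $P,Q$ be finite $R$-modules. Let $\mathcal E$ be an additive subgroup of $\Hom_R(P,Q)$ such that $\sz{\im\alpha}\le a$ for all $\alpha\in\mathcal E$. Then there are submodules $P_0\le P$ and $Q_0\le Q$ with
\[
\sz{P/P_0}\le2a,\qquad\sz{Q_0}\le2a,\qquad\alpha(P_0)\le Q_0\quad\text{for all }\alpha\in\mathcal E.
\]
\end{Lem}

\begin{proof}
We use induction on $|Q|$. The case $\mathcal E=0$ is trivial. Otherwise, after decreasing $a$, we may assume that $a=\sz{\im\varphi}>0$ for some $\varphi\in\mathcal E$. Put $K=\ker\varphi$ and $J=\im\varphi$. For $\alpha\in\mathcal E$, let $\bar\alpha\colon K\to Q/J$ be the induced map and put $b=\sz{\im\bar\alpha}$. We claim that $b\le a/2$.

Put $\beta=\alpha+\varphi\in\mathcal E$. Let $U$ be the image of $(\alpha,\beta)\colon P\to\im\alpha\oplus\im\beta$. This map has kernel $K\cap\ker\alpha$, so $\sz U\ge a+b$. The map
\[
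D\colon\im\alpha\oplus\im\beta\to Q,\qquad(u,v)\mapsto v-u,
\]
has image $J+\im\alpha$, and $\sz{J+\im\alpha}\ge a+b$. Hence $\sz{\ker D}\le2a-(a+b)=a-b$. Since $D(U)=J$, we get $a\ge\sz U-\sz{\ker D}\ge2b$, as claimed.

Apply the inductive hypothesis to the maps $\bar\alpha$, with bound $a/2$. We obtain $P_0\le K$ and $Q_0\ge J$ with $\sz{K/P_0}\le a$, $\sz{Q_0/J}\le a$ and $\alpha(P_0)\le Q_0$ for all $\alpha$. Since $\sz{P/K}=\sz J=a$, the lemma follows.
\end{proof}

Let $\rho>0$. Call a finite module $X$ \emph{$\rho$-thin} if $\sz X\le\rho$ and $\sz Y^2\le\rho\sz{R_Y}$ for every subquotient $Y$ of $X$. Subquotients of $\rho$-thin modules are $\rho$-thin.

The dual $X^*=\Hom_\Z(X,\mathbb Q/\Z)$ of a $\rho$-thin module is $\rho$-thin over the opposite ring. Indeed, its subquotients are the duals of those of $X$, and duality preserves orders and annihilators.

\begin{Lem}\label{l:cyclic}
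A $\rho$-thin module $X$ has a cyclic submodule $C$ with $\sz C\ge\sz X^2/(8\rho)$.
\end{Lem}

\begin{proof}
Put $x=\sz X$, and let $a$ be the maximum of $\sz C$ over cyclic submodules $C$. If $a\ge x/4$ we are done, because $x\le\rho$.

Otherwise, apply Lemma~\ref{l:rank} to $P=R_X$, $Q=X$ and the maps $r\mapsto ur$ for $u\in X$. The module $Y=X/Q_0$ has $\sz Y\ge x-2a\ge x/2$. It is annihilated by $P_0$, so $\sz{R_Y}\le2a$. Thinness gives $x^2/4\le2a\rho$.
\end{proof}

\begin{Prop}\label{p:hom}
Let $0<m\le\rho\le m^2$. If $X,Y$ are $\rho$-thin $R$-modules with $\sz X,\sz Y\le m$, then
\[
\sz{\Hom_R(X,Y)}\le17\rho\log(m^2/\rho)+35\rho.
\]
\end{Prop}

\begin{proof}
For $0<t\le m$, let $\eta(t)$ be the supremum of $\sz{\Hom_R(X,Y)}$ over all $\rho$-thin $X,Y$ with $\sz X,\sz Y\le t$. Such an $X$ can be generated by at most $t$ elements, so $\eta(t)\le t^2$. We claim that
\begin{equation}\label{e:half}
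\eta(t)\le\eta(t/2)+34\rho.
\end{equation}

Take such $X,Y$. Start with the submodule $W=0$ of $X$. As long as $\sz{X/W}>t/2$, use Lemma~\ref{l:cyclic} to add to $W$ one generator that lowers $\sz{X/W}$ by at least $t^2/(32\rho)$. If this takes $j$ steps, then $(j-1)t^2/(32\rho)\le t/2$. Hence $jt\le16\rho+t\le17\rho$. The final $W$ therefore satisfies
\[
\sz{X/W}\le t/2,\qquad\sz{\Hom_R(W,Y)}\le jt\le17\rho.
\]

The same construction in $Y^*$ gives a submodule $Y_0\le Y$ with $\sz{Y_0}\le t/2$ such that $(Y/Y_0)^*$ is generated by at most $17\rho/t$ elements. Hence
\[
\sz{\Hom_R(X/W,Y/Y_0)}=\sz{\Hom_{R^{\rm op}}((Y/Y_0)^*,(X/W)^*)}\le17\rho.
\]
Left exactness of $\Hom$ gives
\[
|\Hom_R(X,Y)|\le|\Hom_R(W,Y)|\,|\Hom_R(X/W,Y/Y_0)|\,|\Hom_R(X/W,Y_0)|,
\]
and \eqref{e:half} follows.

Now apply \eqref{e:half} $q=\lceil\frac12\log(m^2/\rho)\rceil$ times. Since $m/2^q\le\sqrt\rho$, we obtain $\eta(m)\le34\rho q+\rho$, which gives the stated bound.
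\end{proof}

\section{The size of a modular lattice}\label{s:lat}

\begin{Prop}\label{p:lattice}
Let $\LL$ be a finite modular lattice of length $d\ge1$. Suppose that
\begin{enumerate}
\item for all $A,B\in\LL$ there are at most $2^h$ ordered pairs $(N,N')$ with $N\vee N'=A$ and $N\wedge N'=B$;
\item every element has at most $2^b$ neighbours in the Hasse diagram of $\LL$.
\end{enumerate}
Then for every integer $t\ge0$,
\[
\log|\LL|\le\frac{th}2+\frac{bd}2\Big(\frac{\sqrt3}2\Big)^t+\log(d+1).
\]
\end{Prop}

The idea is to replace a random element of $\LL$ by the join or the meet of two independent copies of it. On average this loses at most $h/2$ bits of entropy. We shall show that repeating the operation concentrates the random element exponentially fast.

Let $\ell$ be the height function of $\LL$. Modularity gives
\[
\ell(U\vee V)+\ell(U\wedge V)=\ell(U)+\ell(V).
\]
Since $(U\vee V)\wedge W\ge(U\wedge W)\vee(V\wedge W)$, it follows that
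\begin{equation}\label{e:super}
\ell((U\vee V)\wedge W)+\ell(U\wedge V\wedge W)\ge\ell(U\wedge W)+\ell(V\wedge W).
\end{equation}

\subsection*{Slopes of a random element}
Let $N$ be a random element of $\LL$, with any distribution. Put
\[
\deg_N(W)=\E\,\ell(N\wedge W)\qquad(W\in\LL).
\]
By \eqref{e:super}, this function is supermodular:
\[
\deg_N(U\vee V)+\deg_N(U\wedge V)\ge\deg_N(U)+\deg_N(V).
\]
We use the Harder--Narasimhan construction for such a function (compare \cite{Co,Ra}), and prove the facts we need.

Start with $W_0=0$. Given $W_{i-1}\neq1$, choose $W_i>W_{i-1}$ to maximize the slope
\[
\alpha_i=\frac{\deg_N(W_i)-\deg_N(W_{i-1})}{d_i},\qquad\text{where }d_i=\ell(W_i)-\ell(W_{i-1}).
\]
This gives a chain $0=W_0<\dots<W_r=1$. By maximality, $\alpha_1\ge\dots\ge\alpha_r$. For $U$ in the interval $[W_{i-1},W_i]$, put $\ell_i(U)=\ell(U)-\ell(W_{i-1})$. Again by maximality,
\begin{equation}\label{e:ss}
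\deg_N(U)-\deg_N(W_{i-1})\le\alpha_i\,\ell_i(U).
\end{equation}

For $X\in\LL$ put $X_{(i)}=(X\wedge W_i)\vee W_{i-1}$. For $U\in[W_{i-1},W_i]$, the modular law gives $X_{(i)}\wedge U=(X\wedge U)\vee W_{i-1}$. Hence
\begin{equation}\label{e:gr}
\ell_i(X_{(i)}\wedge U)=\ell(X\wedge U)-\ell(X\wedge W_{i-1}).
\end{equation}
Taking $U=W_i$ shows that $\sum_i\ell_i(X_{(i)})=\ell(X)$ and $\E\,\ell_i(N_{(i)})=\alpha_id_i$. In particular $0\le\alpha_i\le1$.

Write $z_+=\max(z,0)$.

\begin{Lem}\label{l:leg}
For every real $\lambda$,
\[
\max_{W\in\LL}\big(\deg_N(W)-\lambda\ell(W)\big)=\sum_id_i(\alpha_i-\lambda)_+.
\]
\end{Lem}

\begin{proof}
Let $W\in\LL$ and $e_i=\ell_i(W_{(i)})\in[0,d_i]$. Supermodularity and \eqref{e:ss} give
\[
\deg_N(W\wedge W_i)-\deg_N(W\wedge W_{i-1})\le\deg_N(W_{(i)})-\deg_N(W_{i-1})\le\alpha_ie_i.
\]
Summing over $i$, we get
\[
\deg_N(W)-\lambda\ell(W)\le\sum_i(\alpha_i-\lambda)e_i\le\sum_id_i(\alpha_i-\lambda)_+.
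\]
Equality holds for $W=W_j$, where $j$ is the number of indices with $\alpha_i>\lambda$.
\end{proof}

Let $\mu_N=\sum_id_i\delta_{\alpha_i}$, where $\delta_\alpha$ is the unit mass at $\alpha$. By Lemma~\ref{l:leg}, this measure depends only on the distribution of $N$. It has total mass $d$ and first moment $\E\,\ell(N)$. Define
\[
\psi(z)=\sqrt{z(1-z)},\qquad\Psi(N)=\int\psi\,d\mu_N=\sum_id_i\psi(\alpha_i)\le\frac d2.
\]

\begin{Lem}[Polarization]\label{l:pol}
Let $N'$ be an independent copy of $N$, and put $N^+=N\vee N'$ and $N^-=N\wedge N'$. Then
\[
\Psi(N^+)+\Psi(N^-)\le\sqrt3\,\Psi(N).
\]
\end{Lem}

\begin{proof}
Throughout, $W_i,d_i,\alpha_i$ are those of $N$. Put $\alpha_i^-=\alpha_i^2$ and $\alpha_i^+=2\alpha_i-\alpha_i^2$.

By \eqref{e:ss} and \eqref{e:gr}, we have $\E\,\ell_i(N_{(i)}\wedge U)\le\alpha_i\ell_i(U)$ for each fixed $U\in[W_{i-1},W_i]$. Conditioning on $N'$ therefore gives
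\[
\E\,\ell_i(N_{(i)}\wedge N'_{(i)})\le\alpha_i^2d_i,
\qquad\text{and so}\qquad
\E\,\ell_i(N_{(i)}\vee N'_{(i)})\ge\alpha_i^+d_i.
\]
Since $(N^+)_{(i)}\ge N_{(i)}\vee N'_{(i)}$, equation \eqref{e:gr} yields
\begin{equation}\label{e:plus}
\deg_{N^+}(W_i)-\deg_{N^+}(W_{i-1})\ge\alpha_i^+d_i.
\end{equation}
Also, by \eqref{e:super}, for every $q$,
\begin{equation}\label{e:both}
\deg_{N^+}(W_q)+\deg_{N^-}(W_q)\ge2\deg_N(W_q)=\sum_{i\le q}(\alpha_i^++\alpha_i^-)d_i.
\end{equation}

We compare the measures
\[
\mu=\mu_{N^+}+\mu_{N^-},\qquad\mu'=\sum_id_i\big(\delta_{\alpha_i^+}+\delta_{\alpha_i^-}\big).
\]
Both have mass $2d$ and first moment $2\E\,\ell(N)$. Fix $\lambda$. Let $p$ be the number of indices with $\alpha_i^+>\lambda$, and $q$ the number with $\alpha_i^->\lambda$. Both sequences $\alpha_i^\pm$ are non-increasing, and $q\le p$. Apply Lemma~\ref{l:leg} to $N^+$ and $N^-$. Then use \eqref{e:both}, together with \eqref{e:plus} for $q<i\le p$:
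\begin{align*}
\int(z-\lambda)_+\,d\mu
&\ge\deg_{N^+}(W_p)-\lambda\ell(W_p)+\deg_{N^-}(W_q)-\lambda\ell(W_q)\\
&\ge\sum_{i\le p}d_i(\alpha_i^+-\lambda)+\sum_{i\le q}d_i(\alpha_i^--\lambda)
=\int(z-\lambda)_+\,d\mu'.
\end{align*}

The function $\psi$ is concave. On the finite union of the supports of $\mu$ and $\mu'$ it agrees with its piecewise linear interpolant, which has the form $c+c'z-\sum_jc_j(z-\lambda_j)_+$ with all $c_j\ge0$. Hence $\int\psi\,d\mu\le\int\psi\,d\mu'$.

Finally, for $z\in[0,1]$ the Cauchy--Schwarz inequality gives
\[
\psi(z^2)+\psi(2z-z^2)=\psi(z)\Big(\sqrt{z(1+z)}+\sqrt{(1-z)(2-z)}\Big)\le\sqrt3\,\psi(z).
\]
So $\int\psi\,d\mu'\le\sqrt3\,\Psi(N)$.
\end{proof}

The function $\psi$ and the last scalar inequality are standard in the analysis of polar codes for the erasure channel; see \cite[Appendix B]{GX}.

\begin{proof}[Proof of Proposition~\ref{p:lattice}]
Let $\Ent$ denote Shannon entropy and put $\theta=\sqrt3/2$. We prove by induction on $t$ that every random element $N$ of $\LL$ satisfies
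\begin{equation}\label{e:ent}
\Ent(N)\le\frac{th}2+b\,\theta^t\,\Psi(N)+\log(d+1).
\end{equation}
The proposition follows by taking $N$ uniform.

For $t=0$, let $j$ be the number of indices with $\alpha_i>1/2$, and put
\[
D=\ell(N)+\ell(W_j)-2\ell(N\wedge W_j)=\ell(N\vee W_j)-\ell(N\wedge W_j).
\]
Then $D\in\{0,\dots,d\}$. Since $\min(z,1-z)\le\psi(z)$,
\[
\E D=\sum_{i\le j}d_i(1-\alpha_i)+\sum_{i>j}d_i\alpha_i\le\Psi(N).
\]
The Hasse diagram contains a path of length $D$ from $W_j$ to $N$, through $N\wedge W_j$. So, given $D$, there are at most $2^{bD}$ possibilities for $N$. Thus
\[
\Ent(N)\le\Ent(D)+b\,\E D\le\log(d+1)+b\,\Psi(N).
\]

Now assume \eqref{e:ent} for $t$. By independence and hypothesis (1),
\[
2\Ent(N)=\Ent(N,N')\le\Ent(N^+)+\Ent(N^-)+h.
\]
Apply \eqref{e:ent} to $N^+$ and $N^-$, use Lemma~\ref{l:pol}, and divide by $2$. This gives \eqref{e:ent} for $t+1$.
\end{proof}

\section{Proof of Theorem \ref{D}(2)}

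Let $\LL$ be the lattice of normal subgroups of $H$. It is modular, of length $d\le m$. We check the two hypotheses of Proposition~\ref{p:lattice}.

\begin{Lem}\label{l:pairs}
Let $B\le A$ be in $\LL$ and put $P=A/B$. The number of pairs $(N_1,N_2)\in\LL^2$ with $N_1N_2=A$ and $N_1\cap N_2=B$ is at most
\[
|P|\cdot|\Hom_{\Z H}(P/P',Z(P))|,
\]
where $P'=[P,P]$.
\end{Lem}

\begin{proof}
Such a pair gives a decomposition $P=N_1/B\times N_2/B$. It is determined by the projection $\pi$ onto the first factor, which is an idempotent endomorphism of $P$ commuting with the action of $H$. Let $\Pi$ be the set of these projections.

Each $\pi\in\Pi$ commutes with the inner automorphisms of $P$. Since $[x,y]=x^{-1}x^y=(y^{-1})^xy$, it follows that
\begin{equation}\label{e:comm}
\pi([x,y])=[\pi(x),y]=[x,\pi(y)]\qquad(x,y\in P).
\end{equation}
For $\pi,\tau\in\Pi$, both $\pi\tau$ and $\tau\pi$ therefore send $[x,y]$ to $[\pi(x),\tau(y)]$. So the restrictions to $P'$ of the elements of $\Pi$ commute.

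Write $P'=E_1\times\dots\times E_r$ with non-trivial $\Pi$-invariant factors and $r$ maximal, taking $r=0$ if $P'=1$. For $\pi\in\Pi$ we have $E_i=\pi(E_i)\times(E_i\cap\ker\pi)$. Both factors are $\Pi$-invariant, because the restrictions commute. By maximality, $\pi$ is trivial or the identity on each $E_i$. Hence there are at most $2^r\le|P|$ restrictions to $P'$.

Fix $\tau\in\Pi$, and let $\pi\in\Pi$ agree with $\tau$ on $P'$. By \eqref{e:comm}, $[\pi(x),y]=[\tau(x),y]$ for all $x,y$. So $\gamma(x)=\pi(x)\tau(x)^{-1}$ lies in $Z(P)$. Moreover
\[
\gamma(xy)=\pi(x)\gamma(y)\tau(x)^{-1}=\gamma(x)\gamma(y).
\]
Thus $\gamma$ is an $H$-equivariant homomorphism $P\to Z(P)$. It factors through $P/P'$, and it determines $\pi$.
\end{proof}

\begin{Lem}\label{l:nbr}
Every $N\in\LL$ has at most $3|H|$ neighbours in the Hasse diagram.
\end{Lem}

\begin{proof}
An upper neighbour is the normal closure of $N$ and one further element. So there are at most $|H|$ of them.

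Let $M$ be a lower neighbour, so that $N/M$ is a chief factor. If $N/M$ is abelian, choose a non-trivial linear character of $N$ which is trivial on $M$. Then $M$ is the core in $H$ of its kernel. So there are at most $|H|$ such $M$.

If $N/M$ is non-abelian, then $M=N\cap C_H(N/M)$. By the Jordan--H\"older theorem, $C_H(N/M)$ is the centralizer of a factor in a fixed chief series of $H$. So there are at most $d\le|H|$ such $M$.
\end{proof}

By the definition of $\rho=\rho(H)$, every abelian normal section of $H$ is a $\rho$-thin $\Z H$-module. This applies to $P/P'$ and $Z(P)$ in Lemma~\ref{l:pairs}. Put $u=m^2/\rho\ge1$ and $L=\log(2+u)>3/2$. By Proposition~\ref{p:hom} and Lemmas~\ref{l:pairs} and~\ref{l:nbr}, the hypotheses of Proposition~\ref{p:lattice} hold with
\[
h=m+17\rho\log u+35\rho\le41\rho L,\qquad b=m+2\le3m.
\]
Take $t=\lceil5\log u\rceil\le6L$. Since $(\sqrt3/2)^5<1/2$, we have $(\sqrt3/2)^t\le1/u$. Also $\log(d+1)\le d\le\rho$. Therefore
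\[
\nu\le123\rho L^2+\frac{3m^2}{2u}+\rho=123\rho L^2+\frac52\rho\le125\rho L^2=125\,F(m^2,\rho).
\]
This proves Theorem~\ref{D}(2). \qed

\section{Infinite groups}

The function $F$ satisfies $F(x,y)\ge y$ and $F(cx,cy)=cF(x,y)$ for $c>0$. It is clearly increasing in $x$. It is also increasing in $y$: with $u=x/y$, the derivative $\partial F/\partial y$ has the sign of $\ln(2+u)-2u/(2+u)$, which is positive because $\ln(1+u)\ge2u/(2+u)$. Finally, $F(1,y)\to0$ as $y\to0$.

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Put $S=\log s^\Omega_{n^k}(\Delta)$, so that $T=S+\log n$. Let $N\nor\Delta$ have index at most $n$. It has at most $k$ images under $\Omega$. Their intersection $K$ is $\Omega$-invariant and has index at most $n^k$. There are at most $2^S$ possibilities for $K$.

Fix $K$ and put $H=\Delta/K$. The number of $N$ giving this $K$ is at most the number $2^\nu$ of normal subgroups of $H$. Suppose $H\ne1$. The group $\Omega$ induces a group of automorphisms of $H$ containing $\Inn H$ with index at most $k$. At most $2^S$ subgroups of $H$ are invariant under it, and $m=\sz H\le k\log n$. By Theorem~\ref{D}(1),
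\[
\rho(H)\le16k^2(S+k\log n)\le16k^3T.
\]
By Theorem~\ref{D}(2),
\[
\nu\le125\,F(16k^3\log^2n,\,16k^3T)=2000\,k^3F(\log^2n,T).
\]
This bound also holds if $H=1$. Summing over $K$, and using $S\le F(\log^2n,T)$, proves (1).

(2) Let $K$ be the core of $\Delta$ in $\Gamma$. It is normal of index at most $k$ in both $G_1$ and $G_2$.

Let $N\nor G_1$ have index at most $n$. Then $M=N\cap K$ is normal of index at most $n$ in $K$. The intersection of $N$ with a coset of $K$ is either empty or one of the at most $n$ cosets of $M$ inside it. Hence
\[
s_n^\nor(G_1)\le(n+1)^ks_n^\nor(K)\le n^{2k}s_n^\nor(K).
\]

Let $\Omega$ be the group of automorphisms of $K$ induced by $G_2$. Then $|\Omega:\Inn K|\le k$, and
\[
s^\Omega_{n^k}(K)\le s^\nor_{kn^k}(G_2)\le s^\nor_{n^{2k}}(G_2).
\]
Part (1) and the monotonicity of $F$ now give
\[
\log s_n^\nor(G_1)\le2k\log n+2001\,k^3F(\log^2n,T)\le2003\,k^3F(\log^2n,T).\qedhere
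\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By homogeneity, Theorem~\ref{B}(2) says that
\[
\frac{\log s_n^\nor(G_1)}{\log^2n}\le2003\,k^3\,F\Big(1,\frac T{\log^2n}\Big).
\]
If $\log s_n^\nor(G_2)=O(\log^2n)$, then $T=O(\log^2n)$ and the right-hand side is bounded. If $\log s_n^\nor(G_2)=o(\log^2n)$, then $T=o(\log^2n)$ and the right-hand side tends to $0$. The roles of $G_1$ and $G_2$ can be interchanged. So each of these two conditions holds for $\Gamma$ if and only if it holds for $\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Since $T\ge\log n$, Theorem~\ref{B}(2) gives
\[
\log\big(n\,s_n^\nor(G_1)\big)\le2004\,k^3\,\log^2(2+\log n)\,\log\big(n^{2k}s^\nor_{n^{2k}}(G_2)\big).
\]
Part (2) is immediate. For part (1), take logarithms, divide by $\log\log n$, and use $\log\log n^{2k}\sim\log\log n$. This gives $\kappa(G_1)\le\kappa(G_2)$, and equality follows by symmetry.

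For part (3), apply Theorem~\ref{B}(1) to $\Gamma$ with $\Omega=\Aut\Gamma$ and $k=|\Out\Gamma|$. It bounds normal growth in terms of characteristic growth by an inequality of the same form as above. In the other direction, characteristic subgroups are normal. The proofs of Theorem~\ref{A} and of part (1) now apply unchanged.
\end{proof}

\begin{Rem}
At least one of the two logarithmic factors in Theorem~\ref{D}(2) is necessary. For an integer $q\ge2$, let
\[
X=\bigoplus_{j=1}^q\Z/2^{\lfloor q^2/j^2\rfloor}\Z,\qquad H=X\oplus X.
\]
Then $2q^2\le m\le4q^2$. A section $Y$ of exponent $2^r$ has $\sz{R_Y}=r$. It is no larger than the $2^r$-torsion subgroup of $H$, so
\[
\sz Y\le2\sum_{j\ge1}\min(r,q^2/j^2)\le4q\sqrt r.
\]
Thus $2q^2\le\rho\le16q^2$. On the other hand, the graphs of the endomorphisms of $X$ are distinct subgroups of $H$, so
\[
\nu\ge\sz{\End X}=\sum_{j=1}^q(2j-1)\lfloor q^2/j^2\rfloor\ge\tfrac12q^2\ln q.
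\]
Hence $\nu\ge c\rho\log(2+m^2/\rho)$ for an absolute constant $c>0$. In particular, the problem of Lubotzky and Segal cannot be settled by improving Theorem~\ref{D}(2) to $\nu=O(\rho)$. We do not know whether any logarithmic factor is needed in Theorem~\ref{B}.
\end{Rem}

\end{document}
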